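\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textsc{Remark}}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mcA}{\mc{A}}
\newcommand{\mcC}{\mc{C}}
\newcommand{\mcD}{\mc{D}}
\newcommand{\mcE}{\mc{E}}
\newcommand{\mcG}{\mc{G}}
\newcommand{\mcH}{\mc{H}}
\newcommand{\mcM}{\mc{M}}
\newcommand{\mcP}{\mc{P}}
\newcommand{\mcR}{\mc{R}}
\newcommand{\mcS}{\mc{S}}
\newcommand{\mcX}{\mc{X}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Rel}{\mathrm{Rel}}
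\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fpmod}{\operatorname{mod}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gO}{\Omega}
\newcommand{\gS}{\Sigma}

\title{Fiber sequences for categories with duals\\ and the classifying spaces of relations}
\author{Claude}
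\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the homotopy fiber of an essentially surjective symmetric monoidal functor between categories with duals is the group completion of a single comma category. We apply this to categories of relations. The ordinary category of relations in an abelian category turns out to be a double delooping of Quillen's $K$-theory, and the linear symplectic category over any field is a double delooping of the Grothendieck--Witt space of symmetric bilinear forms. We also compute the classifying space of the homotopy category of spans in any additive $\infty$-category with finite limits.
\end{abstract}

\section{Introduction}

Cobordism categories, and the categories of spans and cospans that serve as their algebraic models, have natural discrete quotients. One may identify isomorphic morphisms, or remember only the relation that a morphism induces between its source and its target. Computing the classifying space of such a quotient $F:\mcC\to\mcD$ requires control over the homotopy fiber of $BF$. Steimle's additivity theorem \cite{St18}, as generalised by Steinebrunner \cite{Stb19}, identifies it with the classifying space of the genuine fiber when $F$ is locally Cartesian and locally coCartesian. This led to the result of \cite{Stb19,Stb21} that the category of jointly surjective cospans of finite sets has classifying space $Q(S^2)$, a \emph{double} delooping of the $K$-theory of finite sets.

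We will show that algebraic and hermitian $K$-theory have double deloopings of the same kind. The additivity theorem cannot prove this in general. For the functor from spans to relations in an abelian category, the genuine fiber only detects split exact sequences, whereas the homotopy fiber will turn out to detect all of them. We therefore replace the fibration hypothesis by a property that cobordism categories have anyway.

\begin{defn}
A symmetric monoidal $\infty$-category is \emph{rigid} if each of its objects has a dual. For a symmetric monoidal functor $F:\mcC\to\mcD$ we write $(F\downarrow\one)=\mcC\times_\mcD\mcD_{/\one}$ for the symmetric monoidal $\infty$-category of pairs $(c,\,u:Fc\to\one)$.
\end{defn}

\begin{mainthm}
Let $F:\mcC\to\mcD$ be an essentially surjective symmetric monoidal functor between rigid $\infty$-categories. Then there is a homotopy fiber sequence of infinite loop spaces
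\[
 B(F\downarrow\one)^{\gp}\longrightarrow B\mcC\xrightarrow{\ BF\ }B\mcD,
\]
where $(-)^{\gp}$ denotes group completion.
\end{mainthm}

The proof is short. Most of the work in the applications lies in identifying the comma category.

Our first application concerns relations. Let $\mcC$ be an $\infty$-category with finite limits. A \emph{class of covers} is a class $E$ of morphisms that contains the equivalences and is closed under composition and base change. Let $\Span^E(\mcC)\subset\Span(\mcC)$ consist of the spans $X\leftarrow S\to Y$ whose left leg is a cover, and let $\Rel(\mcC,E)$ be obtained from $\Span(\mcC)$ by identifying every span with its covers (definition \ref{defn:Rel}). For a regular category with its regular epimorphisms this is the usual category $\Rel(\mcC)$, whose morphisms are the subobjects of $X\times Y$. If $\mcC$ is pointed, $K(\mcC,E)$ denotes the connective Waldhausen $K$-theory spectrum formed with the covers as fibrations.

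\begin{theorem}\label{thm:Rel}
There is a homotopy fiber sequence of infinite loop spaces
\[
 B\Span^E(\mcC)\longrightarrow B\Span(\mcC)\longrightarrow B\Rel(\mcC,E).
\]
If $\mcC$ is an ordinary category, then the middle term is contractible. If moreover $\mcC$ is pointed, then $B\Rel(\mcC,E)\simeq\gO^{\infty-2}K(\mcC,E)$. In particular, every abelian category $\mcA$ satisfies
\[
 B\Rel(\mcA)\simeq\gO^{\infty-2}K(\mcA).
\]
\end{theorem}

Thus $K_i(\mcA)\cong\pi_{i+2}B\Rel(\mcA)$ for all $i\ge0$. Quillen's category $Q\mcA$ \cite{Qui73a} is a subcategory of $\Rel(\mcA)$, and allowing all relations deloops it once more. The theorem needs no additivity and applies, for example, to finite groups. For the opposite of the category of finite sets it recovers the space $Q(S^2)$ above, including the contractibility of the classifying space of cospans, which was proved in \cite{Stb21} by a surgery argument.

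The second application is to the \emph{linear symplectic category} $\Symp(k)$ over a field $k$, see \cite{Wei10}. Its objects are the finite-dimensional symplectic vector spaces. The morphisms $(V,\omega)\to(V',\omega')$ are the Lagrangian subspaces of $(V\oplus V',-\omega\oplus\omega')$, composed as relations. Let $\mc{GW}(k)$ be the group completion of the groupoid of non-degenerate \emph{symmetric} bilinear forms over $k$.

\begin{theorem}[See \ref{thm:Lag}]\label{thm:Symp}
For every field $k$ the space $B\Symp(k)$ is simply connected, and there is an equivalence of infinite loop spaces
\[
 \gO^2B\Symp(k)\simeq\mc{GW}(k).
\]
More generally, for a Poincar\'e $\infty$-category $(\mcC,\Psi)$ with a self-dual $t$-structure, the ordinary category of Lagrangian relations in the heart has classifying space $\gO^{\infty-2}\GW(\mcC,\Psi^{[-2]})$.
\end{theorem}

There is no restriction on the characteristic. Interchanging the two types of forms, the Lagrangian relations between quadratic spaces give a double delooping of symplectic $K$-theory (example \ref{ex:quadratic}). Over a field, a range of $K$-groups can already be read off from the endomorphisms of one object, without a plus construction.

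\begin{corollary}\label{cor:monoid}
Let $M_n(k)$ be the monoid of linear relations on $k^n$ and $\Lambda_n(k)$ the monoid of Lagrangian relations on the symplectic space $k^{2n}$. For $0\le i\le 2n-2$ we have
\[
 \pi_{i+2}BM_n(k)\cong K_i(k)\quad\text{and}\quad\pi_{i+2}B\Lambda_n(k)\cong\pi_i\mc{GW}(k).
\]
\end{corollary}

Finally, we determine what is lost in passing from spans to their homotopy category $h\Span(\mcC)$. For cospans of finite sets this was the main application in \cite{Stb19}. We treat all additive $\infty$-categories with finite limits, which includes abelian categories and stable $\infty$-categories. Write $K^\oplus(\mcC)$ for $K$-theory with respect to the split exact sequences, and $\fpmod h\mcC$ for the abelian category of finitely presented additive functors $h\mcC^\op\to\mathrm{Ab}$.

\begin{theorem}\label{thm:hSpan}
For an additive $\infty$-category $\mcC$ with finite limits there is a map of homotopy fiber sequences
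\[
\begin{tikzcd}
 \gO^{\infty-1}K^\oplus(\mcC)\ar[r]\ar[d] & B\Span(\mcC)\ar[r]\ar[d] & \gO^{\infty-2}K(\fpmod h\mcC)\ar[d,equal]\\
 BK_0^\oplus(\mcC)\ar[r] & Bh\Span(\mcC)\ar[r] & \gO^{\infty-2}K(\fpmod h\mcC).
\end{tikzcd}
\]
The homotopy fiber of the middle map is the universal cover of $\gO^{\infty-1}K^\oplus(\mcC)$, and for $n\ge3$ we have $\pi_nBh\Span(\mcC)\cong K_{n-2}(\fpmod h\mcC)$.
\end{theorem}

\begin{rem}
Several central extensions of categories of relations are known. Examples are given by Knop's degree functions \cite{Kno07}, by the excess of Li-Bland and Weinstein \cite{LW14}, and by the Maslov index, which Barge and Lannes \cite{BL08} relate to Karoubi's fundamental theorem. Theorems \ref{thm:Rel} and \ref{thm:Symp} classify such extensions: for an abelian group $G$ the second cohomology groups of $B\Rel(\mcA)$ and $B\Symp(k)$ are $\Hom(K_0(\mcA),G)$ and $\Hom(\pi_0\mc{GW}(k),G)$. We do not compare these isomorphisms with the known cocycle formulas.
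\end{rem}

The proof of the Main Theorem is modelled on Quillen's $S^{-1}S$-argument \cite{Gra76}. The idea of encoding an essentially surjective functor out of a rigid category by the morphisms to or from the unit is due to Lurie \cite[Proposition 3.3.28]{LurTFT}. It was recently worked out by Haugseng and Nikolaus \cite{HN26}, who also study classifying spaces of coCartesian fibrations between rigid categories. The sequence in Theorem \ref{thm:Rel} resembles Waldhausen's fibration theorem \cite{Wal85}, but requires neither cylinders nor a two-out-of-three property. Its left-hand term is the cobordism model for $K$-theory of Raptis and Steimle \cite{RS19}. For Theorem \ref{thm:Symp} we rely on the algebraic cobordism categories, the Bott--Genauer sequence and the periodicity of \cite{CDHI,CDHII,CDHIII}, and on \cite{HS21}. The comma category occurring there is an algebraic relative of the category of manifolds with Lagrangians of Hebestreit and Perlmutter \cite{HP19}.

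\subsection*{Structure of the paper}

Section \ref{sec:main} proves the Main Theorem. Section \ref{sec:grids} collects two lemmas on factorisation systems and spans. Theorems \ref{thm:Rel} and \ref{thm:hSpan} are proved in section \ref{sec:Rel}, Theorem \ref{thm:Symp} in section \ref{sec:Lag}, and Corollary \ref{cor:monoid} in section \ref{sec:rank}.

All categories whose classifying spaces we form are essentially small, and limits and colimits are meant in the $\infty$-categorical sense. We freely use Quillen's Theorem A \cite[Theorem 4.1.3.1]{LurHTT} and the fact that adjoint functors induce equivalences of classifying spaces.

\section{A fiber sequence for categories with duals}\label{sec:main}

Fix $F:\mcC\to\mcD$ as in the Main Theorem and put $M=B(F\downarrow\one)$. This is an $E_\infty$-monoid. The $E_\infty$-monoids $B\mcC$ and $B\mcD$ are group-like, because duals provide inverses in $\pi_0$. The maps $u:Fc\to\one$ define an $E_\infty$-map $M\to\hofib(BF)$, and we have to show that its extension to $M^\gp$ is an equivalence.

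Let $\mcE=\mcC\times_\mcD\Ar(\mcD)$ be the symmetric monoidal $\infty$-category of triples $(c,d,Fc\to d)$. The projection $\mcE\to\mcD$ is a symmetric monoidal coCartesian fibration with fibers $(F\downarrow d)$. A morphism is coCartesian exactly if its image in $\mcC$ is invertible. Hence $(F\downarrow\one)$ acts on $\mcE$ over $\mcD$ and preserves coCartesian morphisms, so that
\[
 G(d):=B(F\downarrow d)
\]
is a functor from $\mcD$ to spaces with an $M$-action.

\begin{lem}\label{lem:free}
For every $d\in\mcD$ the $M$-space $G(d)$ is equivalent to $M$.
\end{lem}
\begin{proof}
We may assume that $d=Fx$. Acting on the object $(x,\id_{Fx})$ gives an equivariant functor
\[
 (F\downarrow\one)\longrightarrow(F\downarrow Fx),\qquad (c',u)\longmapsto(c'\otimes x,\,u\otimes\id).
\]
The space of maps $(c,v)\to(c'\otimes x,u\otimes\id)$ is the fiber over $v$ of the map $\Map(c,c'\otimes x)\to\Map(Fc,Fx)$. Since $F$ preserves duals, this map is equivalent to the map
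\[
 \Map(c\otimes x^\vee,c')\longrightarrow\Map(F(c\otimes x^\vee),\one)
\]
induced by $u$. Our functor therefore has the left adjoint $(c,v)\mapsto(c\otimes x^\vee,\mathrm{ev}\circ(v\otimes\id))$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $G'=M^\gp\otimes_MG$. By lemma \ref{lem:free} every $G'(d)$ is equivalent to $M^\gp$ as an $M^\gp$-space. An equivariant self-map of $M^\gp$ is multiplication by an element, and so is an equivalence. It follows that $G'$ inverts all morphisms of $\mcD$, and thus
\[
 M^\gp=G'(\one)\longrightarrow\colim G'\longrightarrow B\mcD
\]
is a homotopy fiber sequence.

The projection $\mcE\to\mcC$ has the left adjoint $c\mapsto(c,Fc,\id)$. It gives an $M$-equivariant equivalence $\colim G\simeq B\mcE\simeq B\mcC$. As $B\mcC$ is group-like, the action on it extends to $M^\gp$. Moreover $M^\gp\otimes_MM^\gp\simeq M^\gp$, because these $E_\infty$-monoids have the same universal property. Consequently
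\[
 \colim G\longrightarrow M^\gp\otimes_M\colim G\simeq\colim G'
\]
is an equivalence over $B\mcD$. On fibers we obtain an $M$-equivariant equivalence $M^\gp\simeq\hofib(BF)$ which extends $M\to\hofib(BF)$. Such an extension is unique, so it is the map in question.
\end{proof}

\begin{rem}\label{rem:cofiber}
The map $BF$ is surjective on $\pi_0$. The sequence therefore comes from a cofiber sequence of connective spectra, and determines $B\mcD$.
\end{rem}

\section{Factorisation systems, spans and \texorpdfstring{$K$}{K}-theory}\label{sec:grids}

The lemmas in this section are variants of known results. See \cite{Jur25,RS26} for the passage from factorisation systems and spans to double categories, and \cite[Theorem 3.1]{RS19} for the comparison with $K$-theory in the case of ordinary Waldhausen categories. We prove the versions that we need.

\begin{defn}\label{defn:grid}
Let $\mcS$ be an $\infty$-category with an orthogonal factorisation system $(\mathbf L,\mathbf R)$. The space of \emph{grids} $\Gamma_{p,q}(\mcS)$ consists of the functors $[p]\times[q]\to\mcS$ that send the arrows in the first direction to $\mathbf R$ and those in the second direction to $\mathbf L$.
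\end{defn}

By uniqueness of factorisations, giving a grid is equivalent to giving its restriction
\begin{equation}\label{eq:hook}
 x_{00}\xrightarrow{\mathbf R}\cdots\xrightarrow{\mathbf R}x_{p0}\xrightarrow{\mathbf L}\cdots\xrightarrow{\mathbf L}x_{pq}.
\end{equation}

\begin{lem}\label{lem:grid}
There is a natural equivalence $|\Gamma_{\bullet,\bullet}(\mcS)|\simeq B\mcS$.
\end{lem}
\begin{proof}
Define $\Gamma'\supset\Gamma$ by dropping the condition on the first direction. For fixed $q$, the simplicial space $\Gamma'_{\bullet,q}$ is the Rezk nerve of the full subcategory of $\Fun([q],\mcS)$ on the chains in $\mathbf L$. The inclusion of the constant chains is left adjoint to evaluation at $0$. Hence $B\mcS=|\Gamma'_{\bullet,0}|\to|\Gamma'|$ is an equivalence.

For fixed $p$, the simplicial space $\Gamma'_{p,\bullet}$ is the nerve of the category of chains $x_0\to\dots\to x_p$ and natural transformations with components in $\mathbf L$. The subspace $\Gamma_{p,\bullet}$ corresponds to the full subcategory of chains in $\mathbf R$. Factor each $x_i\to x_p$ as $x_i\to x_i'\to x_p$, with the first map in $\mathbf L$ and the second in $\mathbf R$. By cancellation $x'$ is a chain in $\mathbf R$. By orthogonality every morphism from $x$ to a chain $y$ in $\mathbf R$ factors uniquely through $x'$, and by cancellation the components of $x'\to y$ lie in $\mathbf L$. So the subcategory is reflective, and $|\Gamma|\to|\Gamma'|$ is an equivalence.
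\end{proof}

Let $\mcP$ be an $\infty$-category with pullbacks and let $E$ and $I$ be classes of covers. We write $\Span(\mcP;E,I)$ for the $\infty$-category of spans $X\leftarrow S\to Y$ with left leg in $E$ and right leg in $I$. If $\mcP$ is pointed, consider the full subcategory of those $X$ for which $X\to0$ lies in $E$. Its opposite is a Waldhausen $\infty$-category \cite{Bar16} with cofibrations $E^\op$. We define $K(\mcP,E)$ to be its $K$-theory spectrum.

\begin{lem}\label{lem:span}
Suppose that $\mcP$ is pointed and that $I$ contains all maps $0\to X$.
\begin{itemize}
\item[(i)] There is a natural equivalence $B\Span(\mcP;E,I)\simeq\gO^{\infty-1}K(\mcP,E)$. Up to sign, it sends a loop $0\leftarrow Z\to0$ to $[Z]\in K_0(\mcP,E)$.
\item[(ii)] If $\pi:\mcP'\to\mcP$ is a right fibration with contractible fiber over $0$, then the map $B\Span(\mcP';\pi^{-1}E,\pi^{-1}I)\to B\Span(\mcP;E,I)$ is an equivalence.
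\end{itemize}
\end{lem}
\begin{proof}
The backward and the forward maps form a factorisation system on a span category, and the grids are the diagrams $[p]\times[q]^\op\to\mcP$ made of pullback squares with arrows in $I$ and $E$ \cite[section 4]{HHLN}. Let $\mcX_q$ be the category of chains $X_0\leftarrow\dots\leftarrow X_q$ in $E$ and Cartesian natural transformations with components in $I$. Lemma \ref{lem:grid} gives
\[
 B\Span(\mcP;E,I)\simeq\big|[q]\mapsto B\mcX_q\big|.
\]
The chains with $X_0\simeq0$ span a full subgroupoid $\mcX_q^0\subset\mcX_q$. Pullback along $0\to X_0$ is right adjoint to its inclusion, so $B\mcX_q\simeq\mcX_q^0$. This only uses that $0$ is initial and that the maps out of it lie in $I$.

For (i), send a chain to the diagram $(\fib(X_j\to X_i))_{i\le j}$. This defines a simplicial map from $B\mcX_\bullet$ to the $S_\bullet$-construction. It restricts to an equivalence on each $\mcX^0_q$, and so it is an equivalence. It takes the backward map $0\leftarrow Z$ to the $1$-simplex $Z$ and forward maps to constant paths.

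For (ii), note that $\mcP'$ has pullbacks, that $\pi$ preserves them, and that the lift of $0$ is initial. The first paragraph therefore applies to $\mcP'$. Since $\pi$ is a right fibration, a chain with $X_0\simeq0$ has a unique lift. Thus $\pi$ induces an equivalence on each $\mcX^0_q$.
\end{proof}

\section{An application: categories of relations}\label{sec:Rel}

\subsection{Spans modulo covers}

Let $\mcC$ have finite limits, with terminal object $1$, and let $E$ be a class of covers. Spans in $\mcC$ form an $(\infty,2)$-category with $\hom$-categories $\mcC_{/X\times Y}$, see \cite{Hau18}. Write $\mcC^E_{/Z}\subset\mcC_{/Z}$ for the subcategory with all objects and with the covers as morphisms. As $E$ is closed under base change, the categories $\mcC^E_{/X\times Y}$ form a sub-$(\infty,2)$-category.

\begin{defn}\label{defn:Rel}
The $\infty$-category $\Rel(\mcC,E)$ is obtained by applying $B$ to these $\hom$-categories. It has the same objects as $\mcC$, and its mapping spaces are $B(\mcC^E_{/X\times Y})$. We let $\Phi:\Span(\mcC)\to\Rel(\mcC,E)$ denote the canonical functor.
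\end{defn}

This construction is functorial in the pair $(\mcC,E)$ and preserves products. The Cartesian product of $\mcC$ makes $(\mcC,E)$ a commutative monoid among such pairs, so $\Phi$ is symmetric monoidal. Every object $X$ is self-dual via $1\leftarrow X\to X\times X$. Hence the Main Theorem applies to $\Phi$.

\begin{lem}\label{lem:saturated}
Suppose that $g\circ f\in E$ implies $g\in E$. Then $\Rel(\mcC,E)$ is an ordinary category. Two spans $S$ and $S'$ define the same morphism $X\to Y$ if and only if both projections out of $S\times_{X\times Y}S'$ are covers.
\end{lem}
\begin{proof}
Work in $\mcC_{/X\times Y}$ and write $S\sim S'$ for the stated condition. If $f:S\to S'$ is a cover, then precomposing the projections with $(\id,f)$ shows that $S\sim S'$. If $S\sim S'\sim S''$, then $S\times S'\times S''$ covers both $S$ and $S''$, and hence so does $S\times S''$. The components of $\mcC^E_{/X\times Y}$ are therefore the classes of $\sim$. On the component of $S_0$ the projections $S\leftarrow S\times S_0\to S_0$ connect the identity functor to a constant functor, so this component is contractible.
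\end{proof}

\begin{ex}\label{ex:covers}
The lemma applies to the regular epimorphisms in a regular category. There $S\sim S'$ means that $S$ and $S'$ have the same image in $X\times Y$, and we obtain the usual category $\Rel(\mcC)$. It also applies to the split epimorphisms in any $\mcC$. In that case $S\sim S'$ means that there are maps $S\to S'$ and $S'\to S$ over $X\times Y$.
\end{ex}

\subsection{Proof of Theorem \ref{thm:Rel}}

\begin{lem}\label{lem:Rel-seq}
There is a homotopy fiber sequence of infinite loop spaces
\[
 B\Span^E(\mcC)\longrightarrow B\Span(\mcC)\longrightarrow B\Rel(\mcC,E).
\]
\end{lem}
\begin{proof}
Let $\mcG\to\Span(\mcC)$ be the Cartesian fibration classified by $X\mapsto(\mcC^E_{/X})^\op$, the opposite of the $\hom$-category from $X$ to $1$. Realising its fibers gives the right fibration $(\Phi\downarrow1)$, so $B\mcG\simeq B(\Phi\downarrow1)$.

An object of $\mcG$ is a pair $(X,R)$, where $R$ comes with a map to $X$. A morphism $(X,R)\to(Y,T)$ is a span $X\leftarrow S\to Y$ together with a cover $S\times_YT\to R$ over $X$. When $T\to Y$ is the identity this reduces to
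\[
 \Map_\mcG((X,R),(Y,Y))\simeq\Map_{\Span^E(\mcC)}(R,Y).
\]
Taking $R=X$, we see that the projection identifies the full subcategory on the objects $(X,X)$ with $\Span^E(\mcC)$. For general $R$, the formula shows that the morphism $(X,R)\to(R,R)$ given by the span $X\leftarrow R=R$ is a reflection into this subcategory. Hence
\[
 B\Span^E(\mcC)\simeq B\mcG\simeq B(\Phi\downarrow1)
\]
over $B\Span(\mcC)$. These are $E_\infty$-maps, as all constructions are natural in $(\mcC,E)$ and preserve products. The spans $X=X\to1$ show that $B\Span^E(\mcC)$ is connected, so it is its own group completion. Now apply the Main Theorem.
\end{proof}

The middle term can be computed by applying the same sequence to the arrow category.

\begin{lem}\label{lem:additivity}
Define $i,j:\mcC\to\Ar(\mcC)$ by $i(Y)=(Y\to1)$ and $j(X)=\id_X$. Then $i$ and $j$ induce an isomorphism $\pi_nB\Span(\mcC)^{\oplus2}\cong\pi_nB\Span(\Ar(\mcC))$ for all $n\ge1$.
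\end{lem}
\begin{proof}
Let $t:\Ar(\mcC)\to\mcC$ be the target functor and $E$ the class of maps that it inverts. For $Z=(Z_0\to Z_1)$, the functor $t$ maps $\Ar(\mcC)^E_{/Z}$ to the groupoid of objects over $Z_1$. Its fiber over $S_1$ is $\mcC_{/S_1\times_{Z_1}Z_0}$, which has a terminal object. So $t$ induces an equivalence $\Rel(\Ar(\mcC),E)\simeq\Span(\mcC)$.

A morphism $(Y\to X)\to i(Y')$ in $\Span^E(\Ar(\mcC))$ is the same as a span $Y\leftarrow S\to Y'$ in $\mcC$. Therefore $i:\Span(\mcC)\to\Span^E(\Ar(\mcC))$ has a left adjoint, whose unit is the forward map $(Y\to X)\to i(Y)$. Lemma \ref{lem:Rel-seq} now gives a homotopy fiber sequence
\[
 B\Span(\mcC)\xrightarrow{\ i\ }B\Span(\Ar(\mcC))\xrightarrow{\ t\ }B\Span(\mcC),
\]
and $j$ is a section of $t$.
\end{proof}

\begin{lem}\label{lem:contractible}
If $\mcC$ is an ordinary category with finite limits, then $B\Span(\mcC)$ is contractible.
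\end{lem}
\begin{proof}
The space is connected. Fix $n\ge1$. A left exact functor $f$ induces a homomorphism $f_*$ on $\pi_nB\Span(-)$, and $(f\times g)_*=f_*+g_*$. Let $s,t,e:\Ar(\mcC)\to\mcC$ send $Y\to X$ to $Y$, $X$ and $Y\times_XY$, respectively. We claim that
\[
 e_*+t_*=2s_*.
\]
By lemma \ref{lem:additivity} this can be checked after precomposing with $i_*$ and $j_*$, where it reads $2+0=2$ and $1+1=2$. Now precompose with $\delta(X)=(X\to X\times X)$. Since $(s\delta)_*=1$ and $(t\delta)_*=2$, we get $(e\delta)_*=0$. But diagonals in an ordinary category are monomorphisms, so $e\delta\cong\id$. Hence $\pi_nB\Span(\mcC)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rel}]
The first two claims are lemmas \ref{lem:Rel-seq} and \ref{lem:contractible}. For ordinary $\mcC$ they exhibit $B\Rel(\mcC,E)$ as the connected delooping of $B\Span^E(\mcC)$. In the pointed case the latter space is $\gO^{\infty-1}K(\mcC,E)$ by lemma \ref{lem:span}(i), compatibly with products. For an abelian category with its epimorphisms, $K(\mcA,E)$ is Quillen's $K(\mcA^\op)\simeq K(\mcA)$ by \cite[section 1.9]{Wal85}.
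\end{proof}

\subsection{Proof of Theorem \ref{thm:hSpan}}

Now let $\mcC$ be additive with finite limits and let $E$ be the class of split epimorphisms. Then $K^\oplus(\mcC)=K(\mcC,E)$, and $G:=K_0^\oplus(\mcC)$ is the Grothendieck group of the monoid $N$ of equivalence classes of objects. Put $\mcR=\Rel(\mcC,E)$. This is an ordinary category, so $\Phi$ factors through $\mcH:=h\Span(\mcC)$.

\begin{lem}\label{lem:Freyd}
There is an equivalence $B\mcR\simeq\gO^{\infty-2}K(\fpmod h\mcC)$.
\end{lem}
\begin{proof}
The category $h\mcC$ has weak kernels, so $\fpmod h\mcC$ is abelian, with kernels and cokernels formed objectwise \cite{Fre66}. Let $y$ be the Yoneda functor. The maps $y(S\times_YT)\to yS\times_{yY}yT$ are surjective. Sending a span to the image of $yS\to yX\oplus yY$ therefore defines a functor $\mcH\to\Rel(\fpmod h\mcC)$. It is full, because every finitely presented functor is a quotient of a representable one. By the Yoneda lemma two spans have the same image exactly if each factors through the other. In view of example \ref{ex:covers} we obtain a fully faithful functor $\mcR\to\Rel(\fpmod h\mcC)$.

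An epimorphism $yX\to A$ is split, as a relation, by its transpose. So every object of $\Rel(\fpmod h\mcC)$ is a retract of an object of $\mcR$. The comma categories of the inclusion are thus retracts of contractible ones, and $B\mcR\simeq B\Rel(\fpmod h\mcC)$. Now apply Theorem \ref{thm:Rel}.
\end{proof}

\begin{lem}\label{lem:central}
The homotopy fiber of $B\mcH\to B\mcR$ is $BG$, and the loop $0\leftarrow Z\to0$ represents $[Z]\in G$ in it.
\end{lem}
\begin{proof}
The monoid $N=\End_\mcH(0)$ acts on the $\hom$-sets of $\mcH$ by direct sum, and composition is equivariant in both variables. Define a category $\mcH'$ with the same objects by $\mcH'(X,Y)=G\times_N\mcH(X,Y)$. The presheaf $\mcH'(-,Y)$ on $\mcH$ is a colimit of copies of $\mcH(-,Y)$ over the translation category of $N$, which is filtered. Its category of elements is therefore contractible, and Quillen's Theorem A gives $B\mcH\simeq B\mcH'$.

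The group $G$ acts freely on $\mcH'(X,Y)$, because taking the apex of a span defines an equivariant map to $G$. Suppose that $f:S\to X\oplus Y$ and $f':S'\to X\oplus Y$ factor through each other. Then shearing gives equivalences of spans
\[
 (S\oplus S',(f,0))\simeq(S\oplus S',(f,f'))\simeq(S\oplus S',(0,f')).
\]
So the fibers of $\mcH'(X,Y)\to\mcR(X,Y)$ are $G$-torsors. Equivariant maps of torsors are bijective, and hence every morphism of $\mcH'$ is both Cartesian and coCartesian over $\mcR$. The functor $\mcH'\to\mcR$ is thus a Cartesian and coCartesian fibration with fiber the group $G$. By Quillen's Theorem B, or the main theorem of \cite{Stb19}, its homotopy fiber is $BG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hSpan}]
Take the homotopy fibers of $B\Span(\mcC)\to B\mcH$ over $B\mcR$. The base is identified in lemma \ref{lem:Freyd}, the upper fiber in lemmas \ref{lem:Rel-seq} and \ref{lem:span}(i), and the lower fiber in lemma \ref{lem:central}. Both fibers have fundamental group $G$, generated by the loops $0\leftarrow Z\to0$, and the map between them preserves these loops. It is therefore an isomorphism on $\pi_1$, and its homotopy fiber is the universal cover of $\gO^{\infty-1}K^\oplus(\mcC)$. This is also the homotopy fiber of the middle map. The last claim follows from the long exact sequence of the lower row.
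\end{proof}

\section{An application: Lagrangian relations}\label{sec:Lag}

\subsection{Algebraic cobordism categories}

Let $(\mcC,\Psi)$ be a Poincar\'e $\infty$-category in the sense of \cite{CDHI}. So $\mcC$ is stable, and $\Psi:\mcC^\op\to\mathrm{Sp}$ is a quadratic functor whose cross effect is $\hom(X,DY)$ for a duality $D$. We write $\Psi^{[n]}=\gS^n\Psi$. A \emph{Poincar\'e object} is a pair $(X,q)$ with $q\in\gO^\infty\Psi(X)$ such that the associated map $X\to DX$ is an equivalence. A \emph{Lagrangian} is a map $N\to X$ together with a nullhomotopy of $q|_N$ that makes $N\to X\to DN$ a fiber sequence.

Let $\Cob$ be the $\infty$-category whose objects are the Poincar\'e objects and whose morphisms $(X,q)\to(X',q')$ are the Lagrangians $W$ of $(X\oplus X',-q\oplus q')$, composed by pullback. In \cite{CDHII} it is denoted by $\Cob(\mcC,\Psi^{[-1]})$. It is rigid under direct sum, with $(X,-q)$ dual to $(X,q)$. Formally, it is the complete Segal space $\Pn(Q_\bullet(\mcC,\Psi))$ of Poincar\'e objects in the hermitian $Q$-construction. Here $Q_n(\mcC,\Psi)$ consists of the diagrams formed by $n$ composable spans and their composites, and its quadratic functor is the limit of $\Psi$ over such a diagram. On a span $N\leftarrow U\to N'$ in $Q_1$ this functor takes the value $\Psi(N)\times_{\Psi(U)}\Psi(N')$, and the dual span is
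\[
 DN\longleftarrow DN\times_{DU}DN'\longrightarrow DN'.
\]

The Poincar\'e objects of the metabolic category $\Met(\mcC,\Psi)$ are the Poincar\'e objects of $(\mcC,\Psi)$ equipped with a Lagrangian. We let $\Cob^\partial$ be the $\infty$-category
\[
 \Pn(Q_\bullet\Met(\mcC,\Psi))\simeq\Pn(\Met\,Q_\bullet(\mcC,\Psi)),
\]
and $\partial:\Cob^\partial\to\Cob$ the functor that forgets the Lagrangians. We need three results from this theory.

\begin{fact}\label{fact:CDH}\
\begin{itemize}
\item[(i)] \textup{(\cite[section 1.1]{CDHI})} For a fiber sequence $X'\to X\to X''$, the cofiber $T$ of $\Psi(X'')\to\Psi(X)$ lies in a fiber sequence $\hom(X',DX'')\to T\to\Psi(X')$.
\item[(ii)] \textup{(Algebraic Thom isomorphism, \cite[section 2.4]{CDHI})} The space $\Pn(\Met(\mcC,\Psi))$ is naturally equivalent to the space of objects $P\in\mcC$ equipped with a point of $\gO^\infty\Psi^{[-1]}(P)$. The equivalence sends $N\to X$ to $P=\fib(N\to X)$.
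\item[(iii)] \textup{(Bott--Genauer sequence, \cite[Main Theorem]{CDHII})} There is a fiber sequence of spectra
\[
 \GW(\mcC,\Psi^{[-2]})\longrightarrow K(\mcC)\longrightarrow\GW(\mcC,\Psi^{[-1]}).
\]
Its middle term is the connective spectrum $\GW(\Met(\mcC,\Psi^{[-1]}))$, and applying $\gO^{\infty-1}$ to its second map gives $B\partial:B\Cob^\partial\to B\Cob$.
\end{itemize}
\end{fact}

\subsection{Lagrangian relations in the heart}

Call a spectrum \emph{coconnective} if its positive homotopy groups vanish.

\begin{defn}\label{defn:selfdual}
A $t$-structure on $\mcC$ with heart $\mcA$ is \emph{self-dual} if it is bounded, if $D(\mcC_{\ge0})=\mcC_{\le0}$, and if $\Psi(V)$ is coconnective for all $V\in\mcA$.
\end{defn}

Fix such a $t$-structure and write $H_i:\mcC\to\mcA$ for its homology functors. Then $D$ restricts to an exact duality on $\mcA$, and $H_iD\cong DH_{-i}$. A form on $V\in\mcA$ is just an element $q$ of the group $\pi_0\Psi(V)$. If $(V,q)$ is Poincar\'e, we call $L\subset V$ a \emph{Lagrangian subobject} if $q|_L=0$ and $L$ equals $L^\perp:=\ker(V\to DL)$. An inclusion between Lagrangian subobjects is an equality, as $\perp$ reverses inclusions.

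\begin{defn}
The ordinary category $\Lag(\mcA,\Psi)$ has as objects the Poincar\'e objects $(V,q)$ with $V\in\mcA$. The morphisms $(V,q)\to(V',q')$ are the Lagrangian subobjects of $(V\oplus V',-q\oplus q')$. They are composed as relations; we check below that the composite is again Lagrangian.
\end{defn}

\begin{thm}\label{thm:Lag}
For every Poincar\'e $\infty$-category with a self-dual $t$-structure there is an equivalence of infinite loop spaces
\[
 B\Lag(\mcA,\Psi)\simeq\gO^{\infty-2}\GW(\mcC,\Psi^{[-2]}).
\]
\end{thm}

For instance, the theorem covers symmetric forms in any abelian category with duality: take the bounded derived category with $\Psi(X)=\hom(X,DX)^{hC_2}$. To prove it we construct a functor $\Cob\to\Lag(\mcA,\Psi)$.

\begin{lem}\label{lem:forms}
If $X$ is connective, then $\Psi(X)$ is coconnective. For a fiber sequence $X'\to X\to X''$ of connective objects the map $\pi_0\Psi(X'')\to\pi_0\Psi(X)$ is injective, and it is bijective if $X'\in\mcC_{\ge1}$.
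\end{lem}
\begin{proof}
The spectrum $\hom(X',DX'')$ is coconnective whenever $X'$ and $X''$ are connective. By fact \ref{fact:CDH}(i), the connective objects on which $\Psi$ is coconnective are therefore closed under extensions. Applying the same fact to $Y\to0\to\gS Y$ shows that for any such object $Y$ the spectrum $\Psi(\gS Y)$ is concentrated in degrees $\le-1$. The first claim follows, since the $t$-structure is bounded. For the second claim, the cofiber $T$ is now coconnective, and it is concentrated in degrees $\le-1$ if $X'\in\mcC_{\ge1}$.
\end{proof}

For any $X\in\mcC$ we obtain a natural map
\[
 \pi_0\Psi(X)\longrightarrow\pi_0\Psi(\tau_{\ge0}X)\cong\pi_0\Psi(H_0X),\qquad q\longmapsto q_0,
\]
which is bijective when $X$ is connective. The map $H_0X\to DH_0X$ associated with $q_0$ is obtained by applying $H_0$ to $X\to DX$. In particular $(H_0X,q_0)$ is Poincar\'e if $(X,q)$ is.

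\begin{lem}\label{lem:Lagrangians}
Let $(X,q)$ be a Poincar\'e object.
\begin{itemize}
\item[(i)] For a Lagrangian $N\to X$, the image of $H_0N\to H_0X$ is a Lagrangian subobject. If $N$ is connective, then this map is injective.
\item[(ii)] Every Lagrangian subobject $L\subset H_0X$ arises in this way from a connective Lagrangian.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $L$ be the image. The form $q_0$ vanishes on $H_0N$, and so on $L$ by lemma \ref{lem:forms}. The sequence $H_1DN\to H_0N\to H_0X\to DH_0N$ is exact and $DL\to DH_0N$ is injective, whence $L=L^\perp$. If $N$ is connective, then $H_1DN=0$.

(ii) Let $N=\tau_{\ge0}X\times_{H_0X}L$. It is connective with $H_0N=L$. Since $q_0|_L=0$, there is a nullhomotopy of $q|_N$. The map $H_iN\to H_iX$ is bijective for $i>0$, and dually $H_iX\to H_iDN$ is bijective for $i<0$. Together with the exact sequence $0\to L\to H_0X\to DL\to0$, this shows that $N\to\fib(X\to DN)$ is an isomorphism on homology, hence an equivalence.
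\end{proof}

For a morphism $W:X\to X'$ of $\Cob$ let $H(W)$ be the image of $H_0W\to H_0X\oplus H_0X'$. By the Mayer--Vietoris sequence, the map
\[
 H_0(W\times_{X'}W')\longrightarrow H_0W\times_{H_0X'}H_0W'
\]
is surjective. So $H$ takes composition of cobordisms to composition of relations. By lemma \ref{lem:Lagrangians} the relations $H(W)$ are precisely the Lagrangian ones. It follows that $\Lag(\mcA,\Psi)$ is a category, and that we have an essentially surjective symmetric monoidal functor
\[
 H:\Cob\longrightarrow\Lag(\mcA,\Psi),\qquad(X,q)\longmapsto(H_0X,q_0).
\]

\subsection{Proof of Theorem \ref{thm:Symp}}

The objects of $(H\downarrow0)$ are Poincar\'e objects $X$ with a Lagrangian subobject $L\subset H_0X$. The morphisms $(X,L)\to(X',L')$ are the cobordisms $W$ with $L=L'\circ H(W)$. We will identify this category with a subcategory of $\Cob^\partial$.

\begin{defn}
Let $\mcM\subset\Cob^\partial$ be the subcategory whose objects are the Lagrangians $N\to X$ with $N$ connective, and whose morphisms are those for which the underlying span $N\leftarrow U\to N'$ has $\fib(U\to N)$ connective.
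\end{defn}

The condition on morphisms is stable under composition and direct sums. It is equivalent to asking that $U$ be connective and that $H_0U\to H_0N$ be surjective.

\begin{lem}[Key Lemma]\label{lem:key}
The assignment $(N\to X)\mapsto(X,H_0N)$ defines a symmetric monoidal equivalence $\mcM\simeq(H\downarrow0)$ over $\Cob$.
\end{lem}
\begin{proof}
Fix objects $N\to X$ and $N'\to X'$ of $\mcM$, with Lagrangian subobjects $L=H_0N$ and $L'=H_0N'$, and fix a cobordism $W:X\to X'$. The composite
\[
 Z=N\times_XW\times_{X'}N'
\]
is an endomorphism of $0$ in $\Cob$. It is thus Poincar\'e for $\Psi^{[-1]}$ and comes with an equivalence $\theta:Z\to\gS^{-1}DZ$.

A lift of $W$ to a morphism of $\Cob^\partial$ between the given objects is a Lagrangian of the Poincar\'e object $X\leftarrow W\to X'$ of $Q_1(\mcC,\Psi)$ that extends the given Lagrangians at both ends. It consists of
\begin{itemize}
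\item[(a)] a map $u:U\to Z$, which specifies a span $N\leftarrow U\to N'$ over $X\leftarrow W\to X'$, and
\item[(b)] an extension of the given nullhomotopies on $N$ and $N'$ to one in $\Psi(N)\times_{\Psi(U)}\Psi(N')$,
\end{itemize}
subject to the condition that $U\to W\to DN\times_{DU}DN'$ is a fiber sequence. The fiber of the composite $W\to DN\times_{DU}DN'\to DN\oplus DN'$ is $Z$. Passing to fibers over $DN\oplus DN'$, the condition therefore says that
\begin{equation}\label{eq:closed}
 U\xrightarrow{\ u\ }Z\longrightarrow\gS^{-1}DU
\end{equation}
is a fiber sequence. The second map is $\gS^{-1}Du\circ\theta$, up to sign. Indeed, both are given by the difference of the two nullhomotopies, coming from $N$ and from $N'$, of the pairing between $U$ and $Z$.

Now restrict attention to connective $U$. The space of choices in (b) is the space of nullhomotopies of a loop in $\gO^\infty\Psi(U)$. It is contractible, because $\gO^\infty\Psi(U)$ is discrete by lemma \ref{lem:forms}. Since $\gS^{-1}DU\in\mcC_{\le-1}$, the condition \eqref{eq:closed} forces $u$ to be the connective cover of $Z$. Conversely, if $u$ is the connective cover, then $\gS^{-1}Du$ is the truncation $\gS^{-1}DZ\to\tau_{\le-1}\gS^{-1}DZ$, and \eqref{eq:closed} is a fiber sequence. So the space of lifts of $W$ with $U$ connective is contractible.

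This unique lift lies in $\mcM$ exactly if $H_0Z\to L$ is surjective. By Mayer--Vietoris the image of this map is $L\cap(L'\circ H(W))$. As both terms are Lagrangian subobjects, surjectivity is equivalent to $L=L'\circ H(W)$.

We conclude that the relations $H_0N:H_0X\to0$ form a monoidal natural transformation from $H\partial|_\mcM$ to the constant functor. There are no coherences to check, as $\Lag(\mcA,\Psi)$ is an ordinary category. This defines the functor $\mcM\to(H\downarrow0)$. We have just shown that it is fully faithful, and it is essentially surjective by lemma \ref{lem:Lagrangians}(ii).
\end{proof}

\begin{lem}\label{lem:M}
The inclusion induces an equivalence $B\mcM\simeq B\Cob^\partial$.
\end{lem}
\begin{proof}
Let $\pi:\He\to\mcC$ be the right fibration classified by $\gO^\infty\Psi^{[-1]}$. Its fiber over $0$ is contractible. A $\Psi^{[-1]}$-form on a diagram in $Q_n\mcC$ is the same as a lift of the diagram to $\He$. Applying fact \ref{fact:CDH}(ii) to each $Q_n(\mcC,\Psi)$ therefore gives an equivalence $\Cob^\partial\simeq\Span(\He)$, as in \cite{CDHII}. It sends a morphism with underlying span $N\leftarrow U\to N'$ to a span that lies over
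\[
 \gS^{-1}DN\longleftarrow\gS^{-1}(DN\times_{DU}DN')\longrightarrow\gS^{-1}DN'.
\]
The cofiber of the right leg is $\gS^{-1}D\fib(U\to N)$.

Let $\mcP=\mcC_{\le-1}$, and let $I$ be the class of maps in $\mcP$ whose cofiber in $\mcC$ lies in $\mcP$. The subcategory $\mcP$ is closed under finite limits and extensions, so $I$ is a class of covers, and it contains the maps out of $0$. By the previous paragraph, $\mcM$ is the preimage of $\Span(\mcP;\all,I)\subset\Span(\mcC)$ in $\Span(\He)$. The two parts of lemma \ref{lem:span} now identify $B\mcM\to B\Cob^\partial$ with
\[
 \gO^{\infty-1}K(\mcC_{\le-1},\all)\longrightarrow\gO^{\infty-1}K(\mcC,\all).
\]

This map is an equivalence by Waldhausen's suspension argument \cite[section 1.6]{Wal85}. Namely, additivity \cite{Bar16} applied to the fiber sequence of functors $\gO\to0\to\id$ shows that $\gO$ acts as $-1$ on $K(\mcC_{\le n},\all)$. This functor is the composite of the inclusion $\mcC_{\le n}\subset\mcC_{\le n+1}$ and the equivalence $\gO:\mcC_{\le n+1}\to\mcC_{\le n}$. So each of these inclusions is a $K$-equivalence. Finally, $\mcC$ is the union of the $\mcC_{\le n}$, and $K$-theory preserves filtered colimits.
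\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Lag}]
By lemmas \ref{lem:key} and \ref{lem:M} there is an $E_\infty$-equivalence $B(H\downarrow0)\simeq B\Cob^\partial$ over $B\Cob$. These spaces are connected by fact \ref{fact:CDH}(iii). The Main Theorem and remark \ref{rem:cofiber} show that $B\Lag(\mcA,\Psi)$ is the infinite loop space of the cofiber of
\[
 \gS K(\mcC)\longrightarrow\tau_{\ge0}\gS\GW(\mcC,\Psi^{[-1]}).
\]
This cofiber is connective. By fact \ref{fact:CDH}(iii) it maps to $\gS^2\GW(\mcC,\Psi^{[-2]})$ with cofiber $\tau_{<0}\gS\GW(\mcC,\Psi^{[-1]})$. It is therefore the connective cover of $\gS^2\GW(\mcC,\Psi^{[-2]})$.
\end{proof}

To specialise to a field $k$ we use the following results.

\begin{fact}\label{fact:periodicity}
The $\infty$-category $\mcD^p(k)$ of perfect complexes carries Poincar\'e structures $\Psi^{\rm s}$, $\Psi^{\rm a}$ and $\Psi^{\rm q}$ whose values on a vector space are the discrete groups of symmetric bilinear, alternating and quadratic forms. They are called genuine symmetric, genuine skew-even and genuine quadratic in \cite{CDHI,CDHIII}. There are equivalences of Poincar\'e $\infty$-categories
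\[
 (\mcD^p(k),(\Psi^{\rm a})^{[-2]})\simeq(\mcD^p(k),\Psi^{\rm s})\quad\text{and}\quad
 (\mcD^p(k),(\Psi^{\rm q})^{[-2]})\simeq(\mcD^p(k),\Psi^{\rm a}),
\]
which constitute Karoubi periodicity in \cite{CDHII,CDHIII}. For each of the three structures, $\gO^\infty\GW$ is the group completion of the groupoid of non-degenerate forms of the corresponding type, by the weight theorem of \cite{HS21}.
\end{fact}

\begin{lem}\label{lem:simply}
Suppose that an ordinary category $\mcS$ has an object $0$ with $\End(0)=\{\id\}$, and that every object admits morphisms to and from $0$. Then $B\mcS$ is simply connected.
\end{lem}
\begin{proof}
In the fundamental groupoid all morphisms $0\to V$ of $\mcS$ become equal, since each is inverse to any chosen morphism $V\to0$. Call their common class $a_V$. Every $f:V\to V'$ satisfies $fa_V=a_{V'}$, so the fundamental groupoid is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Symp}]
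The general statement is theorem \ref{thm:Lag}. The standard $t$-structure on $\mcD^p(k)$ is self-dual for $\Psi^{\rm a}$, and its category of Lagrangian relations is $\Symp(k)$. Hence $\gO^2B\Symp(k)\simeq\gO^\infty\GW(\mcD^p(k),\Psi^{\rm s})\simeq\mc{GW}(k)$ by fact \ref{fact:periodicity}. Simple connectivity follows from lemma \ref{lem:simply}.
\end{proof}

\begin{ex}\label{ex:quadratic}
The same argument applies to $\Psi^{\rm q}$. The category of non-degenerate quadratic spaces over $k$ and Lagrangian relations thus has a classifying space whose double loop space at $0$ is $\mathbb Z\times B\mathrm{Sp}_\infty(k)^+$.
\end{ex}

\section{The rank filtration}\label{sec:rank}

We prove Corollary \ref{cor:monoid} by a variant of the rank filtrations of Quillen \cite{Qui73b} and Rognes \cite{Rog92}. Let $\mcS$ be either the category of linear relations between finite-dimensional $k$-vector spaces or $\Symp(k)$. The \emph{rank} of an object is its dimension in the first case and half its dimension in the second. Fix an object $V_m$ of each rank $m$, and let $\mcS_m\subset\mcS$ be the full subcategory of objects of rank at most $m$.

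A \emph{layer} of $V$ is a pair of subspaces $A\subset A'\subset V$, with $A'=A^\perp$ in the symplectic case. It defines a morphism $A'/A\to V$ in $\mcS$. Let $\mathbf R$ be the class of morphisms that have this form up to isomorphism, and let $\mathbf L$ be the class of their transposes. Both are closed under composition. By Goursat's lemma a morphism $V\to V'$ is the same as a layer of $V$, a layer of $V'$, and an isomorphism between the two subquotients. Hence $(\mathbf L,\mathbf R)$ is a factorisation system, and it restricts to each $\mcS_m$.

\begin{lem}\label{lem:rank}
For $m\ge1$ we have $H_j(B\mcS_m,B\mcS_{m-1};\mathbb Z)=0$ whenever $j<2m$.
\end{lem}
\begin{proof}
Let $P$ be the poset of layers of $V_m$, whose top element is $(0,V_m)$, and let $T\subset P$ be the complement of the top element. In the symplectic case $T$ is the Tits building of non-zero isotropic subspaces. In the linear case $BT$ is equivalent to the unreduced suspension of the Tits building of $\mathrm{GL}_m(k)$, see \cite{Qui73b}. By the Solomon--Tits theorem, $BT$ is in both cases a wedge of $(m-1)$-spheres. The quotient of nerves $J=NP/NT$ therefore realises to a wedge of $m$-spheres.

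Morphisms in $\mathbf R$ do not decrease the rank and morphisms in $\mathbf L$ do not increase it. In both classes, the morphisms that preserve the rank are isomorphisms. So a grid lies in $\mcS_m$ exactly if its corner $x_{p0}$ does. By \eqref{eq:hook}, a grid with corner $V_m$ is given by two chains in $P$ that contain the top element. A face of it lies in $\mcS_{m-1}$ exactly if one of the two chains loses the top element. Hence
\[
 \Gamma_{p,q}(\mcS_m)/\Gamma_{p,q}(\mcS_{m-1})\simeq(J_p\wedge J^\op_q)_{h\Aut(V_m)}
\]
as pointed bisimplicial spaces, where the homotopy orbits are pointed. The realisation of the right-hand side is $(2m-1)$-connected, and the claim follows from lemma \ref{lem:grid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monoid}]
Every object of $\mcS_n$ is a retract of $V_n$. As in lemma \ref{lem:Freyd} this gives $B\End(V_n)\simeq B\mcS_n$. The spaces $B\mcS_n$ and $B\mcS$ are simply connected by lemma \ref{lem:simply}. By lemma \ref{lem:rank} and the Hurewicz theorem, the map $B\mcS_n\to B\mcS$ is $(2n+1)$-connected. It thus induces an isomorphism on $\pi_{i+2}$ for $i\le2n-2$, and Theorems \ref{thm:Rel} and \ref{thm:Symp} identify the homotopy groups of its target.
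\end{proof}

\end{document}
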